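\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\def\Pr{\mbox{{\bf Pr}}}
\def\E{{\bf E}}
\def\whp{{\bf whp}}
\def\e{\varepsilon}
\def\bt{{\bf t}}
\def\one{{\bf 1}}
\def\cH{{\cal H}}
\def\cB{{\cal B}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}

\title{On rainbow universality in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\ge3$ and $\Delta$. Add the $k$-subsets of $[n]$ one at a time in random order, giving each a random color from $[r]$, where $r\ge\lfloor n/(k-1)\rfloor$ is arbitrary. Stop as soon as no vertex is isolated and $\lfloor n/(k-1)\rfloor$ colors have appeared. We show that with high probability the resulting hypergraph contains a rainbow copy of \emph{every} spanning loose tree of maximum degree at most $\Delta$. The same holds for all bounded degree hypergraphs with few cycles, in a suitable local sense, and at most $n/(k-1)$ edges. In particular, the uncolored process becomes universal for bounded degree spanning loose trees at the moment when its last isolated vertex disappears.

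For $2\le\ell<k$ we show that $n^{\ell-k}$ is the threshold for containing rainbow copies of all bounded degree spanning $\ell$-trees, with no spare colors. For graphs with exactly $n-1$ colors, we show that $2(\log n)/n$ is the sharp threshold for a rainbow copy of any given bounded degree spanning tree.
\end{abstract}

\section{Introduction}

Let $k>\ell\ge1$. A $k$-uniform hypergraph, or \emph{$k$-graph}, is an \emph{$\ell$-tree} if its edges can be ordered so that each edge after the first meets the union of the earlier edges in exactly $\ell$ vertices, all lying in one earlier edge, called its \emph{parent}. An $\ell$-tree on $n$ vertices has $(n-\ell)/(k-\ell)$ edges. A $1$-tree is also called a \emph{loose tree}. An \emph{$\ell$-Hamilton cycle} consists of $n/(k-\ell)$ intervals of length $k$ in a cyclic order of the vertices, with consecutive intervals sharing $\ell$ vertices. It is \emph{loose} if $\ell=1$.

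We write $H^{(k)}_{n,p}$ for the binomial random $k$-graph on $[n]$. If its edges receive independent uniform colors from $[r]$, we obtain $H^{(k)}_{n,p,r}$. For $k=2$ we write $G_{n,p}$ and $G_{n,p,r}$. In the \emph{random $k$-graph process} the $k$-sets arrive one by one in uniformly random order, and in the \emph{$r$-colored process} they are also colored in this way. A subhypergraph is \emph{rainbow} if no color is repeated on it. An event holds \emph{with high probability} (\whp) if its probability tends to $1$ as $n\to\infty$. Logarithms are natural, and $\omega$ denotes any function tending to infinity.

Dudek, English and Frieze showed that rainbow Hamilton cycles need no spare colors.

\begin{theorem}[\cite{DEF}]\label{thm:def}
Let $k\ge3$, let $k-\ell$ divide $n$, and let $r=n/(k-\ell)$. Then \whp\ $H^{(k)}_{n,p,r}$ has a rainbow $\ell$-Hamilton cycle in each of the following cases:
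\begin{enumerate}[(i)]
\item $\ell\ge3$ and $p\ge K(k)/n^{k-\ell}$;
\item $\ell=2$ and $p\ge\omega/n^{k-2}$;
\item $\ell=1$ and $p\ge\omega(\log n)/n^{k-1}$.
\end{enumerate}
\end{theorem}
\noindent
They also found the sharp threshold $e^2/n$ for $\ell=k-1\ge3$. When $\ell=1$ there are two visible obstructions, isolated vertices and missing colors, and one would like to know whether there are any others. Without colors this is now understood for two structures.

\begin{theorem}[\cite{K2,LL}]\label{thm:known}
Fix $k\ge3$ and stop the random $k$-graph process when its last isolated vertex disappears. Then \whp\ it contains a perfect matching if $k\mid n$, and a loose Hamilton cycle if $(k-1)\mid n$.
\end{theorem}
\noindent
The first statement is due to Kahn, following \cite{JKV,K1}. The second is due to Le\'on and Liu, who write out the case $k=3$ and provide a formalized proof for all $k$. The corresponding sharp threshold was found earlier by Frieze and P\'erez-Gim\'enez \cite{FP}.

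It is much more demanding to ask for all members of an exponentially large family at once. This property is called \emph{universality}. For graphs we have Montgomery's theorem.

\begin{theorem}[\cite{M}]\label{thm:mont}
For every $\Delta$ there is a $K$ such that \whp\ $G_{n,K(\log n)/n}$ contains every $n$-vertex tree of maximum degree at most $\Delta$.
\end{theorem}
\noindent
Cohen Antonir, Lichev and Zhukovskii \cite{CLZ} made $K$ independent of $\Delta$. Both proofs depend on graph expansion and Hall's theorem. For one prescribed hypertree, bounds with an unspecified constant follow from the spread theorem \cite{FKNP} and its rainbow versions \cite{BFM,HY}. Universality in random hypergraphs was studied by Parczyk and Person \cite{PP}, for all bounded degree $k$-graphs and at much larger densities. We know of no published result that gives the order of the universality threshold for spanning hypertrees, even without colors.

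In this paper we determine this order for every $\ell$, with the least possible number of colors, and for $\ell=1$ we determine the hitting time. We start with the easier case.

\begin{theorem}\label{thm1}
Fix $k>\ell\ge2$ and $\Delta$, and let $r\ge(n-\ell)/(k-\ell)$. There is a $K=K(k,\Delta)$ such that \whp\ $H^{(k)}_{n,p,r}$ contains a rainbow copy of every $n$-vertex $\ell$-tree of maximum degree at most $\Delta$, provided that
\begin{enumerate}[(i)]
\item $\ell\ge3$ and $p\ge K/n^{k-\ell}$, or
\item $\ell=2$ and $p\ge\omega/n^{k-2}$.
\end{enumerate}
\end{theorem}
\noindent
The order $n^{\ell-k}$ is necessary even for one uncolored tree, by the first moment.

Our main result concerns $\ell=1$ and is not limited to trees. The \emph{incidence graph} $I(F)$ of a $k$-graph $F$ joins each edge of $F$ to its $k$ vertices. Call $F$ \emph{$(\Delta,C)$-sparse} if it has maximum degree at most $\Delta$ and, for all $u$, every subgraph of $I(F)$ with $u$ edges can be turned into a forest by deleting at most $Cu/\log n$ edges. Examples are matchings, bounded degree loose forests, loose Hamilton cycles, and disjoint unions of loose cycles of length $\Omega(\log n)$. Put
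\[
q=\lfloor n/(k-1)\rfloor .
\]
For $k\ge3$ this is the number of edges in a spanning loose tree or a loose Hamilton cycle, whenever one exists.

\begin{theorem}\label{thm2}
Fix $k\ge3$, $\Delta$ and $C$, and let $r=r(n)\ge q$. Stop the $r$-colored $k$-graph process at the first time when no vertex is isolated and at least $q$ colors have appeared. Then \whp\ it contains a rainbow copy of every $(\Delta,C)$-sparse $k$-graph with $n$ vertices and at most $q$ edges. If $r\ge2q$, then the restriction on the number of edges can be dropped.
\end{theorem}
\noindent
One step earlier there is no rainbow spanning loose tree at all. So \whp\ all bounded degree spanning loose trees get their first rainbow copy from the same edge. For $r=q$ the sharp threshold is $p=\frac{k!}{k-1}(\log n)/n^{k-1}$. Taking $r=2q$ and forgetting the colors gives the following extension of Theorem~\ref{thm:known}.

\begin{corollary}
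Fix $k\ge3$, $\Delta$ and $C$. When its last isolated vertex disappears, the random $k$-graph process \whp\ contains every $(\Delta,C)$-sparse $k$-graph on $n$ vertices.
\end{corollary}
\noindent
Some restriction on cycles is necessary, since at this time only $n^{o(1)}$ vertices lie on cycles of length $o(\log n/\log\log n)$.

For graphs, Frieze and McKay \cite{FM} found the hitting time for the existence of \emph{some} rainbow spanning tree. We show that prescribing the tree does not change the sharp threshold.

\begin{theorem}\label{thm3}
Fix $\Delta$ and $\e>0$, and let $T$ be an $n$-vertex tree of maximum degree at most $\Delta$. If $p\ge(2+\e)(\log n)/n$, then \whp\ $G_{n,p,n-1}$ contains a rainbow copy of $T$.
\end{theorem}
\noindent
For $p\le(2-\e)(\log n)/n$ some color is \whp\ missing. We do not prove universality in $G_{n,p,n-1}$; for $k=2$ our argument gives it only when pairs are sampled with replacement.

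\medskip

The proofs use the second moment method, but take no union bound over the target hypergraphs $F$. We split the normalized number of copies of $F$ into levels. Level $u$ has norm at most $\theta^u$ for a small $\theta$, and as $F$ varies it stays in one linear space of dimension $O(1)^u$. This controls all $F$ simultaneously. For $\ell\ge2$ the argument works directly in $H^{(k)}_{n,p,r}$, using an orthogonal expansion of the kind employed by Janson \cite{J}. For $\ell=1$ the fluctuations of the degrees make the variance too large. We therefore pass to a random regular hypergraph, and define the levels through representations of the symmetric group.

Several ingredients are borrowed. Treating a color as an additional vertex follows \cite{DEF}. Reaching a regular hypergraph by way of perfect matchings follows \cite{DF,FP}. The principle that only subgraphs without leaves affect the variance in a regular model is familiar from the work of Robinson and Wormald \cite{RW}.

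\medskip

{\bf Some notation:} We write $(x)_t=x(x-1)\cdots(x-t+1)$ and use $(x)_t\ge(x/e)^t$ for integers $x\ge t$. The expression $O(1)^u$ stands for a quantity bounded by $A^u$ for a constant $A$. There are $O(1)^u$ isomorphism types of forests with at most $u$ nodes and with node marks from a fixed finite set. A \emph{transversal} of some disjoint sets contains one element of each, and a \emph{perfect matching} of these sets is a partition of their union into transversals.

\section{Proof of Theorem~\ref{thm1}}

For a $k$-set $e$ and a color $z$, let
\[
Y_{e,z}=\frac rp\,\one(e\text{ is present and has color }z)-1 .
\]
These variables have mean zero and are independent for distinct $e$. For fixed $e$ their covariance matrix is $(r/p)I-J$, where $J$ is the all-ones matrix, and so it has norm at most $r/p$. For a collection $S$ of $t\le r$ distinct $k$-sets, let $Y_S$ be the average of $\prod_{e\in S}Y_{e,\chi(e)}$ over all injections $\chi:S\to[r]$. The $Y_S$ are pairwise orthogonal, and
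\begin{equation}\label{eq:YS}
\E(Y_S^2)\le\frac{(r/p)^t}{(r)_t}\le\left(\frac ep\right)^t .
\end{equation}

Let $T$ be one of the trees in the theorem, and let $X_T$ be the number of its rainbow copies divided by the expected number. Regard an isomorphism type $\alpha$ of $k$-graphs without isolated vertices as the set of all $S$ of that type. Let $\pi_\alpha(T)$ be the probability that a uniformly random copy of $T$ on $[n]$ contains a given $S\in\alpha$. Expand $\prod(1+Y_{e,\chi(e)})$ and average over all rainbow colored copies of $T$. This gives
\begin{equation}\label{eq:expand}
X_T-1=\sum_{\alpha\ne\{\emptyset\}}\pi_\alpha(T)\sum_{S\in\alpha}Y_S .
\end{equation}

Suppose that $S\subseteq T$ has $t$ edges, $a$ components and $v$ vertices. Going through each component in the order of the edges of $T$, we see that $v\ge a\ell+t(k-\ell)$. By the degree bound, $S$ has at most $O(1)^tn^a$ embeddings into $T$, and there are at most $O(1)^tn^a$ such sets $S$. Also, $|\alpha|\pi_\alpha(T)$ is the number of $S\subseteq T$ of type $\alpha$. Hence, if $\alpha$ has $t$ edges,
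\begin{equation}\label{eq:coef}
|\alpha|\,\pi_\alpha(T)^2\le O(1)^t\frac{n^{2a}}{(n)_v}\le O(1)^t\,n^{2-\ell}\,n^{-t(k-\ell)} .
\end{equation}

Next, only $O(1)^t$ types with $t$ edges occur in all of our trees together. To see this, order the vertices within each edge of $T$, and take the at most $k\Delta t$ edges that meet an edge of $S$. They form a forest under the parent relation. Mark each node to record whether it belongs to $S$, and which of its positions coincide with which positions of its parent. The edges of $T$ through a given vertex are connected under the parent relation, so this marked rooted forest determines the type of $S$.

Now \eqref{eq:YS}--\eqref{eq:coef} give
\[
\E\Big(\max_T|X_T-1|\Big)\le\sum_\alpha\max_T\pi_\alpha(T)\,\Big\|\sum_{S\in\alpha}Y_S\Big\|_2
\le n^{1-\ell/2}\sum_{t\ge1}\left(\frac{O(1)}{pn^{k-\ell}}\right)^{t/2}=o(1)
\]
in both cases. So \whp\ $X_T>0$ for all $T$. \qed

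\section{Proof of Theorem~\ref{thm2}}\label{sec:main}

Put $s=k+1$ and $\nu=k\Delta$. We first describe the regular model. Let $V$ be a set of vertices and $Q$ a set of colors, with
\[
n\le|V|\le2n,\qquad a|V|=b|Q|=m
\]
for fixed positive integers $a,b$. Members of $V\cup Q$ are called \emph{elements}.

For $c\in[\nu]$ and $i\in[s]$ take a set $\Xi_{c,i}$ of $m$ \emph{slots}, each labeled by an element. If $i\le k$, then each vertex labels $a$ slots of $\Xi_{c,i}$. If $i=s$, then each color labels $b$ slots. Replace each slot by $D$ \emph{points} with the same label. For each $c$, independently, let $H_c$ be a uniformly random perfect matching of the resulting $s$ sets of $mD$ points. We call $H=(H_1,\dots,H_\nu)$ the \emph{host}. It \emph{contains} a colored $k$-set if these $s$ elements are the labels of an edge of some $H_c$.

Some rare elements will need special treatment. Let $P$ be a family of disjoint ordered $k$-tuples of vertices, and let $Z$ be a set of elements disjoint from them. Let $R$ consist of $Z$ and the vertices of these tuples. A \emph{target} is a $(\Delta,C)$-sparse $k$-graph $F$ on $V\setminus Z$ such that
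\begin{itemize}
\item the tuples of $P$ are edges of $F$, at pairwise distance at least $(\log n)/C$ in $I(F)$;
\item the edges of $F\setminus P$ carry distinct colors from $Q\setminus Z$.
\end{itemize}
A permutation of the elements is \emph{admissible} if it preserves each of $V$, $Q$ and $Z$ and permutes the ordered tuples of $P$.

\begin{theorem}\label{thm:host}
Given $k\ge2$, $\Delta,C,a,b$ and $\eta>0$, the following holds for every sufficiently large fixed $D$ and all large $n$. If $|R|\le\sqrt m$, then with probability at least $1-\eta$, for every target $F$ the host contains the image of the colored hypergraph $F\setminus P$ under some admissible permutation.
\end{theorem}
\noindent
We prove this in Section~\ref{sec:host}. To find the host inside the process we use a partite version of Kahn's theorem \cite{K1}, proved in Appendix~\ref{app:kahn}.

\begin{lemma}\label{lem:out}
Fix $s\ge2$ and $\e>0$, and take $s$ disjoint sets of size $N\to\infty$. Let each of their members independently choose $\lceil\e\log N\rceil$ independent uniform transversals containing it. Then \whp\ the chosen transversals include a perfect matching.
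\end{lemma}

We now deduce Theorem~\ref{thm2}. The two-round coupling below adapts one of Frieze and P\'erez-Gim\'enez \cite{FP}.

Let independent uniform colored $k$-sets, called \emph{arrivals}, appear at the times of a Poisson process of rate $1$. We regard an arrival as a set of $s$ elements. Let $\tau$ be the stopping time in the theorem, and let $t_0=(n/k)\log n$. Standard estimates show that \whp
\[
0.99\,t_0<\tau<2n\log n
\]
and that no $k$-set arrives twice by time $2n\log n$. So we may work with this process.

If $r>4q$, merge the colors into groups of size $\lceil r/(4q)\rceil$ and treat each group as a color, leaving $\tau$ unchanged. This only makes it harder to be rainbow. There are between $2q$ and $4q$ full groups, and $r$ now denotes their number. A possible incomplete group is never put into the palette $Q_0$ chosen below. Thus $q\le r\le4q$.

\medskip
\textbf{The palette and the rare elements.}
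\medskip

Let $d=\lceil\e\log n\rceil$ for a small constant $\e=\e(k)$. Round 1 is the interval $[0,0.01t_0]$ and round 2 is $(0.01t_0,0.99t_0]$. Assign each arrival of round 1 to a uniformly random one of its elements.

If $r\le1.02q$, let $Q_0$ consist of the first $\min\{r,q+\lceil n^{0.45}\rceil\}$ colors, and put $j=100$. Otherwise put $j=\lfloor100r/q\rfloor-1$, and let $Q_0$ consist of the first $\lfloor jq/100\rfloor$ colors that are assigned at least $2d$ arrivals. In both cases $|Q_0|\ge0.97r$. An arrival is \emph{usable} if its color lies in $Q_0$. Let $B$ be the set of elements of $[n]\cup Q_0$ that are assigned fewer than $2d$ usable arrivals in round 1.

The counts for the colors are independent Poisson variables with means $\Omega(\log n)$. Given these, the same is true of the counts for the vertices. So there is a constant $\gamma_0>0$ such that, with probability $1-n^{-\omega(1)}$, the set $Q_0$ exists and $|B|\le n^{1-\gamma_0}$.

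A usable arrival of round 2 is \emph{pure} for $x\in B$ if it meets $B$ in $x$ only. Let $L$ be the set of $x\in B$ with fewer than $2d$ pure arrivals. Given round 1, these counts are independent Poisson variables. Their means are at least $0.62\log n$. Indeed, $B$ contains colors only if $r\le1.02q$, and $0.98\cdot\frac23/1.02>0.64$. So for small $\e$ each $x\in B$ lies in $L$ with probability at most $n^{-0.6}$. Hence \whp\ $|L|\le n^{0.41}$. Moreover, \whp\ the following holds up to time $2n\log n$, for arrivals of all colors.
\begin{enumerate}[(S)]
\item No arrival contains two elements of $L$, and no element outside $L$ lies in two arrivals that meet $L$.
\end{enumerate}
Indeed, a violation gives either two elements of $L$ within one arrival or two intersecting arrivals, or one element of $L$ within two arrivals that share two elements. The expected numbers of such configurations of arrivals are $O(n\log^2n)$ and $O(\log^2n)$. The estimates above are unaffected by adding two fixed arrivals to the process. So the expected number of violations is $O(n^{-0.2}\log^2n)$.

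Condition on the counts that determine $Q_0$, $B$ and $L$, and on all arrivals meeting $L$, at any time, together with their assignments. Assume that the bounds on $|B|$ and $|L|$ and property (S) hold.

Let $h=\max\{0,q-|Q_0\setminus L|\}$. Note that $h>0$ only if $Q_0=[r]$. Take the first arrival through each vertex of $L$, and through each of the $h$ colors of $L$ that appear earliest. All these arrivals have occurred by time $\tau$. By (S) they are disjoint and have distinct colors. Let $P$ be the family of their vertex sets, each ordered so that its vertex in $L$, if any, comes first. The family $P$ is determined by the conditioning.

Add $O(n^{0.45})$ dummy vertices and colors to $[n]$ and $Q_0$ to get sets $V$ and $Q$ with $|V|=100(k-1)g$ and $|Q|=jg$ for an integer $g$. We can then take $a=j$ and $b=100(k-1)$, and there are only finitely many possible values of $j$. Let $Z$ consist of the dummies, the colors in $L$, and the colors in $Q_0$ of the arrivals that form $P$. Then $|R|\le\sqrt m$ and
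\begin{equation}\label{eq:colors}
|Q\setminus Z|\ge|Q_0\setminus L|-|L\cap[n]|\ge q-|P| .
\end{equation}
If $r\ge2q$, then $|Q\setminus Z|\ge1.9q$.

\medskip
\textbf{Finding the host.}
\medskip

For $x\in([n]\cup Q_0)\setminus L$, let $E_x$ be the set of $k$-sets with a color in $Q_0$ that contain $x$ and avoid $L$. We claim that we can give each such $x$ a list of $d$ uniform members of $E_x$, all independent and all arriving in the first two rounds.

If $x\notin B$, use its usable arrivals of round 1 that avoid $L$. By (S) there are at least $2d-1$ of them, and under our conditioning they are independent and uniform in $E_x$.

Now let $x\in B\setminus L$. Let $\vartheta=o(1)$ be the fraction of members of $E_x$ that contain a second element of $B$, and call these \emph{impure}. A list of $d$ uniform samples needs ${\rm Bin}(d,\vartheta)$ uniform impure members and at most $d$ uniform pure ones. The pure arrivals supply the latter. Assign each impure arrival of round 2 that avoids $L$ to a random one of its elements in $B$, and thin so that $x$ receives each one with probability exactly $1/s$. These processes are independent of one another and unaffected by the conditioning. The element $x$ receives a Poisson number of uniform impure members, with mean at least $0.6\vartheta(\log n)/s\ge2\vartheta d$. This number stochastically dominates ${\rm Bin}(d,\vartheta)$, which proves the claim.

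Fix $\eta>0$ and take $D$ from Theorem~\ref{thm:host}. For each $c$, let every point choose $\lceil\e'\log(mD)\rceil$ uniform transversals of points containing it. Here $\e'>0$ is so small that the points with any given label make at most $d$ choices in total. Call a choice \emph{void} if its labels include a dummy, an element of $L$, or a repeated vertex. Given that a choice of a point labeled $x$ is not void, its set of labels is uniform in $E_x$. So we can generate all choices in such a way that the non-void ones come from the lists.

By Lemma~\ref{lem:out}, \whp\ the choices include a perfect matching for every $c$. Let $H_c$ be a uniformly random one of these, or a uniformly random perfect matching of the points if there is none. By symmetry the $H_c$ are independent and uniform. Thus $H$ is a host, and \whp\ all its non-void edges arrive before time $\tau$.

\medskip
\textbf{Embedding.}
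\medskip

Let $F$ be as in Theorem~\ref{thm2}. By adding disjoint edges on isolated vertices we may assume that $e(F)\ge q/2$. Let $F$ have $v$ non-isolated vertices, of which $v_1$ have degree one. Sparseness gives $v\ge(k-1)e(F)-o(n)$. Hence $e(F)\le q+o(n)$, and
\[
v_1\ge2v-ke(F)\ge(k-2)e(F)-o(n)=\Omega(n).
\]
Increase $C$, if necessary, so that balls of radius $(\log n)/C$ in $I(F)$ have at most $\sqrt n$ nodes. This change depends only on $k$ and $\Delta$ and can be made at the outset. We can then greedily choose $|P|$ edges of $F$ at pairwise distance at least $(\log n)/C$, each with a vertex of degree one. Relabel $F$ so that these edges become the tuples of $P$, with a vertex of degree one in first position. By \eqref{eq:colors} and the line after it, we can give the other edges distinct colors from $Q\setminus Z$. Now $F$ is a target.

An admissible image of $F\setminus P$ avoids $Z$ and the first vertices of the tuples of $P$. So it uses no void edge, and together with the arrivals forming $P$ it is a rainbow copy of $F$. By Theorem~\ref{thm:host}, such copies exist for all $F$ with probability at least $1-\eta-o(1)$. Since $\eta$ is arbitrary, Theorem~\ref{thm2} follows. \qed

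\section{Proof of Theorem~\ref{thm:host}}\label{sec:host}

In this section, implicit constants depend only on $k,\Delta,C,a,b$. In particular, they do not depend on $D$.

Let $\Omega_c$ be the set of perfect matchings of $\Xi_{c,1},\dots,\Xi_{c,s}$. Give $\Omega=\prod_c\Omega_c$ the uniform measure. All norms are $L^2$ norms. A \emph{lift} of $M\in\Omega$ is obtained by choosing one point in each slot. Let $X_M(H)$ be the number of lifts of $M$ contained in $H$, divided by its expectation. For $f:\Omega\to\mathbb R$ put
\[
(Tf)(H)=\E_M\big(f(M)X_M(H)\big).
\]
For each target $F$ we will define a probability density $f_F$, supported on those $M$ that contain an admissible image of $F\setminus P$. It then suffices to show that, with probability at least $1-\eta$, we have $Tf_F>0$ for all $F$.

\medskip
\textbf{Levels.}
\medskip

We use the branching rule and the hook length formula for $S_m$; see \cite{S}. The irreducible representation indexed by a partition $\lambda$ has \emph{level} $t=m-\lambda_1$. For $I\subseteq[m]$ consider the projection onto the vectors fixed by the pointwise stabilizer of $I$. The average of these projections over all $j$-sets $I$ commutes with $S_m$, so it is a scalar $\rho_\lambda(j)$. We have
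\begin{equation}\label{eq:rep}
\rho_\lambda(j)=0\ \text{ for }j<t,\qquad \binom mt\rho_\lambda(t)\ge1,\qquad \rho_\lambda(j)\le(2j/m)^t .
\end{equation}
To check this, write $d_\lambda$ for the number of standard tableaux of shape $\lambda$, and let $\mu$ be $\lambda$ without its first row. By taking traces and using the branching rule, $d_\lambda\rho_\lambda(j)$ counts the standard tableaux whose first row begins with $1,\dots,m-j$. This number is $0$ for $j<t$, is $d_\mu$ for $j=t$, and is always at most $\binom jtd_\mu$. The $i$th hook of the first row has length between $\lambda_1-i+1$ and $(\lambda_1-i+1)2^{\mu'_i}$, where $\mu'_i$ is the length of column $i$ of $\mu$. So $2^{-t}\binom mtd_\mu\le d_\lambda\le\binom mtd_\mu$, and \eqref{eq:rep} follows.

The group $G=\prod_{c,i}{\rm Sym}(\Xi_{c,i})$ acts on $\Omega$. For $\bt=(t_{c,i})$, let $\cH_\bt\subseteq L^2(\Omega)$ be the sum of the isotypic components that have level $t_{c,i}$ in each factor. Write $|\bt|=\sum t_{c,i}$, and let $f_\bt$ be the orthogonal projection of $f$ onto $\cH_\bt$. Then $f=\sum_\bt f_\bt$ and $f_{\bf0}=\E f$.

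A set $U$ of slots has \emph{size} $\bt$ if $|U\cap\Xi_{c,i}|=t_{c,i}$ for all $c,i$. The \emph{trace} of $M$ on $U$ is the partition of $U$ induced by the edges of $M$. Let $\Pi_U$ be conditional expectation given this trace. The pointwise stabilizer of $U$ in $G$ is transitive on the $M$ with a given trace, so $\Pi_U$ is also the average over this stabilizer. By \eqref{eq:rep}, every $h\in\cH_\bt$ satisfies
\begin{equation}\label{eq:level}
\Pi_Uh=0\ \text{ if }|U|<|\bt|,\qquad\text{and}\qquad \|h\|^2\le\sum_{U\text{ of size }\bt}\|\Pi_Uh\|^2 .
\end{equation}

\medskip
\textbf{The host damps high levels.}
\medskip

For $h=1$, the computation in the next lemma is a partite version of the second moment computation in \cite{CFMR}.

\begin{lemma}\label{lem:damp}
Let $0<\theta<1$. If $D$ is large enough and then $m$ is large enough, we have $\|T1-1\|\le2^\nu\theta$, and $\|Th\|\le2^\nu\theta^{|\bt|}\|h\|$ for all $\bt$ and all $h\in\cH_\bt$.
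\end{lemma}

\begin{proof}
The operator $T$ is a tensor product over $c$. So it is enough to prove, for a single $c$, that $\|T1-1\|\le\theta$ and that $\|Th\|\le\theta^{|\bt|}\|h\|$ for $\bt\ne\bf0$.

Lifts of $M$ and $M'$ can lie in a common perfect matching only if the slots where they agree are exactly those covered by some $S\subseteq M\cap M'$. Therefore
\[
\E(X_MX_{M'})=\sum_{S\subseteq M\cap M'}\left(D^{-|S|}(1-1/D)^{m-|S|}\right)^s\left(\frac{(mD)_m^2}{(mD)_{2m-|S|}}\right)^{s-1}.
\]
Let $J\sim{\rm Bin}(m,1/D)$ and put
\[
W_j=\Pr(J=j)\Big/\frac{\binom mj\binom{mD-m}{m-j}}{\binom{mD}m}.
\]
There are $\binom mj(m)_j^{s-1}$ matchings $S$ with $j$ edges, and each lies in $M$ with probability $(m)_j^{-(s-1)}$. Substituting, we get
\begin{equation}\label{eq:kernel}
\|Th\|^2=\E\big(W_J^{s-1}N_J(h)\big),
\end{equation}
where $N_j(h)$ is the average of $\E(h\mid S\subseteq M)^2$ over these $S$.

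We first bound $N_j(h)$. Write $M=\{(\pi_1(x),\dots,\pi_s(x)):x\in[m]\}$, where the $\pi_i$ are independent uniform bijections. Then $N_j(h)$ is the average, over $j$-sets $I\subseteq[m]$, of $\|\E(h\mid\pi_1|_I,\dots,\pi_s|_I)\|^2$. Choose $i$ for which the level $t=t_{c,i}$ is largest. The norm can only grow if we condition on the whole of every $\pi_{i'}$ with $i'\ne i$. What remains is the average over right multiplication of $\pi_i$ by the pointwise stabilizer of $I$. The left and right isotypic components of the regular representation of $S_m$ coincide. So \eqref{eq:rep} gives
\begin{equation}\label{eq:Nj}
N_j(h)\le(2j/m)^t\|h\|^2,\qquad\text{where }t\ge|\bt|/s .
\end{equation}

Next,
\[
\frac{W_{j+1}}{W_j}=1+\frac{Dj-m+1}{(D-1)(m-j)}\le\frac m{m-j}.
\]
So $W_j$ is smallest at $j_0=\lceil(m-1)/D\rceil$. We have $W_{j_0}\le1$, since $W$ is a ratio of two probability distributions. For $D\ge4$ and $j\le m/2$, the logarithm of the displayed ratio is $O((|j-j_0|+1)/m)$. For $j>m/2$ we have $W_j\le m^m/m!\le e^m$. Hence
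\[
W_j\le\exp\big(O(1)(j-j_0)^2/m\big)\qquad\text{for all }j.
\]

If $\xi$ is Bernoulli with mean $1/D$, then $\log\E e^{x(\xi-1/D)}\le\min\{|x|,x^2e^{|x|}/D\}\le\sigma_D^2x^2/2$ for all real $x$, where $\sigma_D\to0$ as $D\to\infty$. Applying this to $J$ and integrating over a Gaussian $x$ gives $\E\exp(A(J-m/D)^2/m)\le(1-2A\sigma_D^2)^{-1/2}$ whenever $2A\sigma_D^2<1$. So for large $D$ and $m$,
\[
\E(W_J^{2s-2})\le1+\theta^2 .
\]
As $\E(T1)=1$, equation \eqref{eq:kernel} now gives $\|T1-1\|\le\theta$.

Finally, let $\beta=\theta^{2s}/4$. For large $D$ and all $1\le t\le m$,
\[
\E\big((2J/m)^{2t}\big)\le(2\beta)^{2t}+4^m\cdot2^mD^{-\beta m}\le2(2\beta)^{2t}.
\]
By \eqref{eq:kernel}, \eqref{eq:Nj} and the Cauchy--Schwarz inequality, $\|Th\|^2\le2(2\beta)^t\|h\|^2\le\theta^{2|\bt|}\|h\|^2$.
\end{proof}

\medskip
\textbf{Symmetric spread measures have small levels.}
\medskip

Let $\Gamma\le G$ consist of the permutations of slots that induce an admissible permutation of the labels. The next lemma is the key step.

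\begin{lemma}\label{lem:key}
Let $f$ be a $\Gamma$-invariant probability density on $\Omega$ with $\Pi_Uf\le A^{|U|}$ pointwise for all $U$. Then $\|f_\bt\|\le(O(1)A)^{|\bt|}$ for all $\bt$.
\end{lemma}

\begin{proof}
Let $h=f_\bt$ and $u=|\bt|\ge1$. Note that $h$ is $\Gamma$-invariant. Below, $U$ ranges over sets of size $\bt$ and $\kappa$ over the possible traces on $U$. Let $\one_{U,\kappa}$ be the indicator that the trace is $\kappa$, and let $\psi(U,\kappa)=\E(h\one_{U,\kappa})$. Since $\Pi_U$ preserves $\cH_\bt$,
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_U\|\Pi_Uh\|^2=\sum_U\langle\Pi_Uf,h\rangle\le A^u\sum_{U,\kappa}|\psi(U,\kappa)| .
\end{equation}
Call a slot of $U$ \emph{lonely} if its label is outside $R$ and labels no other slot of $U$. Call $(U,\kappa)$ a \emph{core} if $U$ has no lonely slot and $\kappa$ has no block of size one. We claim that
\begin{equation}\label{eq:core}
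\sum_{U,\kappa}|\psi(U,\kappa)|\le4^u\sum_{\text{cores}}|\psi(U,\kappa)| .
\end{equation}

To prove this, list $U$ as $(x_1,\dots,x_u)$, where the set $\Xi_{c,i}$ containing each $x_j$ is fixed in advance, and regard $\kappa$ as a partition of $[u]$. Summing over lists instead of sets multiplies both sides by the same factor.

First fix the list, and let $S_j$ be the sum of $|\psi|$ over those $\kappa$ in which none of $1,\dots,j$ is a singleton. By \eqref{eq:level}, the values of $\psi$ on all extensions of a given partition of $[u]\setminus\{j\}$ add up to zero. So the value of $|\psi|$ on the extension where $j$ is a singleton is at most the sum of its values on the other extensions. Moving a singleton $j$ into another block creates no new singleton. Hence $S_{j-1}\le2S_j$, and so $S_0\le2^uS_u$.

Now fix $\kappa$ without singletons, and let $S'_j$ be the sum of $|\psi|$ over the lists in which none of $x_1,\dots,x_j$ is lonely. Fix all entries but $x_j$. If $M$ has the prescribed trace on the other entries, then exactly one choice of $x_j$ gives the trace $\kappa$, and otherwise none does. By \eqref{eq:level}, the values of $\psi$ over all choices of $x_j$ therefore add up to zero. Any two lonely choices of $x_j$ are exchanged by a member of $\Gamma$ that fixes the other entries, so they give the \emph{same} value of $\psi$. Consequently the sum of $|\psi|$ over the lonely choices is at most its sum over the remaining choices. Changing a lonely $x_j$ cannot make another entry lonely. Hence $S'_{j-1}\le2S'_j$, and \eqref{eq:core} follows.

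It remains to count cores. Let $z=(u/(\nu sm))^{1/2}\le1$. Each element labels $O(1)$ slots and $|R|\le\sqrt m$. So the number of $u$-sets of slots with no lonely slot is at most
\[
z^{-u}(1+O(z^2))^{|V|+|Q|}(1+O(z))^{|R|}\le O(1)^u(m/u)^{u/2}.
\]
In the same way, for fixed $M$, at most $z^{-u}(1+O(z^2))^{\nu m}\le O(1)^u(m/u)^{u/2}$ sets of $u$ slots have a trace without singletons. There are $\prod\binom m{t_{c,i}}\ge(m/u)^u$ sets of size $\bt$, and $G$ is transitive on them. Thus the trace on a fixed $U$ has no singleton with probability at most $O(1)^u(m/u)^{-u/2}$. Multiplying the two bounds,
\[
\sum_{\text{cores}}\E\one_{U,\kappa}\le O(1)^u .
\]
Since $\Sigma=\sum_{U,\kappa}\psi(U,\kappa)^2/\E\one_{U,\kappa}$, the Cauchy--Schwarz inequality together with \eqref{eq:Sigma} and \eqref{eq:core} yields $\Sigma\le(O(1)A)^u\sqrt\Sigma$. The lemma now follows from \eqref{eq:level}.
\end{proof}

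\medskip
\textbf{Planting a target.}
\medskip

Let $F$ be a target. Split $F\setminus P$ greedily into $\nu$ matchings. Represent each colored edge of the $c$th matching by a transversal of $\Xi_{c,1},\dots,\Xi_{c,s}$ with the right labels. This gives a matching $F_c$ of slots with $|F_c|\le|V|/k\le m/2$. Choose $\gamma\in\Gamma$ uniformly, and extend each $\gamma F_c$ independently and uniformly to a perfect matching $M_c$. Let $f_F$ be the density of $(M_1,\dots,M_\nu)$. It is $\Gamma$-invariant and has the required support.

\begin{lemma}\label{lem:plant}
\begin{enumerate}[(i)]
\item For every target $F$ and every $U$, we have $\Pi_Uf_F\le O(1)^{|U|}$.
\item For every $\bt$, the functions $(f_F)_\bt$, taken over all targets $F$, span a space of dimension $O(1)^{|\bt|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ have size $\bt$ and put $u=|\bt|$. Let $\kappa$ be a possible trace on $U$ with $p$ blocks, of which $p_c$ belong to $M_c$. Under the uniform measure its probability is
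\begin{equation}\label{eq:null}
\prod_c\frac{(m)_{p_c}}{\prod_i(m)_{t_{c,i}}}\ge e^{-u}m^{p-u}.
\end{equation}
Under $f_F$ its probability is
\begin{equation}\label{eq:split}
\sum_{\kappa'\subseteq\kappa}\alpha_F(U,\kappa')\,\beta_F(\kappa\setminus\kappa').
\end{equation}
Here $\kappa'$ is a subfamily of the blocks, and $\alpha_F(U,\kappa')$ is the probability that the nonempty intersections of $U$ with the edges of $\bigcup_c\gamma F_c$ are exactly the blocks of $\kappa'$. The factor $\beta_F$ accounts for the random extension. It is given by the product in \eqref{eq:null} for the remaining slots and blocks, with $m-|F_c|$ in place of $m$. So if $\kappa'$ has $p'$ blocks covering $u'$ slots, then
\begin{equation}\label{eq:beta}
\beta_F(\kappa\setminus\kappa')\le O(1)^um^{(p-p')-(u-u')}.
\end{equation}

\textbf{Part (i).} Suppose that $\alpha_F(U,\kappa')>0$. Form the bipartite graph that joins each block of $\kappa'$ to the labels of its slots. Let it have $v$ labels outside $R$ and $w$ labels in $R$. Let $g_0$ of its components avoid $R$, and let $g_1$ meet $R$. This graph is isomorphic to a subgraph of $I(F\setminus P)$ with colors attached as leaves, by an isomorphism that respects membership in $R$. Sparseness gives
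\[
u'-(p'+v+w)+g_0+g_1=O(u/\log n).
\]
Any two vertices of $R$ are at distance $\Omega(\log n)$ in $I(F\setminus P)$. For vertices in different tuples this is part of the definition of a target. For vertices in the same tuple it holds because $I(F)$ has girth at least $(\log n)/C$. Taking disjoint balls, we see that a component with $w'\ge2$ labels in $R$ has $\Omega(w'\log n)$ edges. Thus $w-g_1=O(u/\log n)$, and
\[
v-g_0\ge u'-p'-O(u/\log n).
\]

Condition on the action of $\gamma$ on $R$. It then permutes $V\setminus R$ and $Q\setminus R$ uniformly. Explore each component from one label, chosen in $R$ when possible. There are at most $(2m)^{g_0}(s\Delta)^v$ possible choices for the preimages of the $v$ labels, and each has probability at most $(O(1)/m)^v$. Hence
\[
\alpha_F(U,\kappa')\le O(1)^um^{g_0-v}\le O(1)^um^{p'-u'}.
\]
Together with \eqref{eq:null}--\eqref{eq:beta}, this proves (i).

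\textbf{Part (ii).} The function $\alpha_F$ is constant on $\Gamma$-orbits of pairs $(U,\kappa')$. We claim that only $O(1)^u$ orbits have $\alpha_F>0$ for at least one target $F$.

Encode $(U,\kappa')$ by a graph with at most $4u$ nodes. The nodes are the slots of $U$, their labels, the blocks of $\kappa'$, and the tuples of $P$ that contain one of these labels. Join each slot to its label and to its block, if it has one. Join each label to its tuple, if it has one. Mark each node with its kind. Also mark a slot with its pair $(c,i)$, and a label with its membership in $V$, $Q$, $Z$ and its position in its tuple. An isomorphism between two such marked graphs extends to a member of $\Gamma$. So the isomorphism type determines the orbit.

If $\alpha_F(U,\kappa')>0$, this graph is obtained from a subgraph of $I(F)$ by subdividing edges and adding pendant or separate trees. It is therefore a forest with $O(u/\log n)$ additional edges. Since $u=O(n)$, the number of types is at most $O(1)^u(4u)^{O(u/\log n)}=O(1)^u$, as claimed.

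For given $F$ and $\bt$, the value $\beta_F(\kappa\setminus\kappa')$ depends only on the orbit of $(U,\kappa')$ and on $(p_1,\dots,p_\nu)$. So \eqref{eq:split}, as a function of $(U,\kappa)$, is a linear combination of the functions
\[
\big|\{\kappa'\subseteq\kappa:(U,\kappa')\in{\cal O}\}\big|\cdot\one\big(\kappa\text{ has block counts }(p_1,\dots,p_\nu)\big),
\]
where ${\cal O}$ is one of the orbits above. These functions do not depend on $F$, and there are $O(1)^u(u+1)^\nu=O(1)^u$ of them. So the vectors $(\Pi_Uf_F)_{U\text{ of size }\bt}$ span a space of dimension $O(1)^u$. By \eqref{eq:level}, any linear relation among these vectors also holds among the $(f_F)_\bt$. This proves (ii).
\end{proof}

\medskip
\textbf{All targets at once.}
\medskip

By Lemmas~\ref{lem:key} and~\ref{lem:plant} there is a constant $A$, independent of $D$, with the following property. For each $\bt$, the functions $(f_F)_\bt$ have norm at most $A^{|\bt|}$ and lie in a subspace of $\cH_\bt$ of dimension at most $A^{|\bt|}$. Let $g_1,g_2,\dots$ be an orthonormal basis of this subspace. For every host $H$,
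\[
\max_F|T(f_F)_\bt(H)|\le A^{|\bt|}\sum_i|Tg_i(H)| .
\]
There are at most $(\nu s)^u$ vectors $\bt$ with $|\bt|=u$. So Lemma~\ref{lem:damp} gives
\[
\E\Big(\max_F|Tf_F-1|\Big)\le2^\nu\theta+2^\nu\sum_{u\ge1}(\nu sA^2\theta)^u<\eta
\]
if $\theta$ is small enough. By Markov's inequality, with probability at least $1-\eta$ we have $Tf_F>0$ for every target $F$. This proves Theorem~\ref{thm:host}. \qed

\appendix

\section{Modifying the proof in \cite{K1}}\label{app:kahn}

We prove Lemma~\ref{lem:out} by the deletion method of Johansson, Kahn and Vu \cite{JKV}, with the resampling step of Kahn \cite{K1}. A related modification appears in \cite{FP}. Since we need a partite statement, we give the full argument. Notation in this appendix is independent of the rest of the paper.

Give each of the $sN$ vertices an infinite list of independent uniform transversals containing it. At each step $i=1,2,\dots$ choose a uniform vertex, and let $e_i$ be the next member of its list. We say that this vertex \emph{owns} $e_i$. The pairs consisting of owner and edge are independent and identically distributed.

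Put $d_0=\lceil\delta\log N\rceil$, $m_0=2sNd_0$ and $m_1=N^{s+1}$. Let $H_m$ be the multi-hypergraph of those $e_i$ for which $i\le m$ or $e_i$ is among the first $d_0$ edges of its owner. If $\delta=\delta(\e)$ is small, then \whp\ no vertex owns more than $\e\log N$ edges of $H_{m_0}$. So it suffices to find a perfect matching in $H_{m_0}$.

Throughout, $m_0\le m\le m_1$ and $d=m/N$. A vertex is \emph{poor} at time $i$ if it owns fewer than $d_0$ of $e_1,\dots,e_i$. The Chernoff and bounded differences inequalities give a $\gamma>0$ such that, with probability $1-N^{-\omega(1)}$, at most $N^{1-2\gamma}$ vertices are poor at time $\lfloor0.9m_0\rfloor$. By further Chernoff bounds there is a $c_0\in(0,1)$ such that \whp\ every $H_m$ is \emph{typical}, meaning that
\begin{itemize}
\item it has at most $m+N^{1-\gamma}$ edges;
\item any two vertices lie in at most $d/\sqrt{\log N}$ common edges;
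\item every vertex owns at least $c_0d$ edges.
\end{itemize}
For $d=O(\log N)$ the last property is supplied by the first $d_0$ edges of each list.

Let $\Phi(G)$ be the number of perfect matchings of $G$. For a transversal $Z$ let $w_G(Z)=\Phi(G-Z)$, where $G-Z$ is obtained by deleting the vertices of $Z$. The \emph{marginal} $p_G(e)=w_G(e)/\Phi(G)$ of an edge is the probability that it lies in a uniform perfect matching. Put
\[
\Lambda(m)=N\log(m/N)-(s-1)N .
\]
Let $K=2s+3$. Choose $\theta>0$ with $(8s\sqrt\theta)^{\delta/2}\le e^{-K}$, and set
\[
A=\frac{16(K+1)}{\theta\delta},\qquad c=\frac{\theta e^{-A}}{200},\qquad\zeta=\frac{\theta e^{-A}}{1000}.
\]

\begin{claim}\label{cl:entropy}
Let $G$ be obtained from a typical $H_m$ by deleting the vertices of at most two disjoint transversals. Suppose that $\log\Phi(G)\ge\Lambda(m)-3\zeta N$. Then $\sum_ep_G(e)^2\le7\zeta N$, and at most $\theta m/20$ edges have $p_G(e)<\theta/(100d)$.
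\end{claim}

\begin{proof}
Let $B$ be a set of edges of $G$, and let $G^+$ be obtained by doubling them. We bound $\Phi(G^+)$ by the entropy method, as in \cite{L}. Take a uniform perfect matching $M$ of $G^+$. Give the vertices $x$ of the first part independent uniform values $y_x\in[0,1]$, and reveal their edges in $M$ in decreasing order of $y_x$.

By the codegree bound, only $o(m)$ edges have two vertices in one edge of $M$. Given $y_x=y$, any other edge at $x$ is disjoint from the previously revealed edges with probability $y^{s-1}$. The chain rule and Jensen's inequality give
\[
\log\Phi(G^+)\le N\int_0^1\log\frac{(m+|B|)y^{s-1}+o(m)}N\,dy+o(N)=\Lambda(m+|B|)+o(N).
\]
On the other hand, Jensen's inequality gives $\Phi(G^+)\ge\Phi(G)\,2^{\sum_{e\in B}p_G(e)}$. Hence, for large $N$,
\begin{equation}\label{eq:B}
\sum_{e\in B}p_G(e)\le N\log_2(1+|B|/m)+5.9\,\zeta N .
\end{equation}
Apply this to the at most $N/\zeta=o(m)$ edges with marginal above $\zeta$. Their marginals add up to at most $6\zeta N$, which gives the first assertion. If the second fails, apply \eqref{eq:B} to the edges with marginal at least $\theta/(100d)$. We get $1-\theta/100\le\log_2(2-\theta/20)+6\zeta\le1-\theta/40+6\zeta$, a contradiction.
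\end{proof}

Call $G$ \emph{flat} if $w_G(Y)\ge c\Phi(G)/d$ for all but a $\theta$-fraction of the transversals $Y$ of its parts.

\begin{claim}\label{cl:flat}
Fix $m$ and a transversal $Z$, and let $G=H_m-Z$. The probability that $H_m$ is typical, $\log\Phi(G)\ge\Lambda(m)-2\zeta N$, and $G$ is not flat is at most $N^{-K}$.
\end{claim}

\begin{proof}
Let $h=\lceil Ad\rceil$, let $T=\{e_{m-h+1},\dots,e_m\}$, and let $G'=H_{m-h}-Z$. Then $G\setminus T\subseteq G'\subseteq G$. Let $\cL$ consist of the $\lfloor\theta(N-1)^s\rfloor$ transversals with the smallest values of $w_{G'}$, with ties broken by a fixed rule. Let ${\cal E}$ be the event that at most $\theta h/5$ edges of $T$ lie in $\cL$. We estimate $\Pr({\cal E})$ in two ways.

First expose the first $m-h$ steps and the lists of the vertices that are poor at that time. This determines $\cL$. Outside an event of probability $N^{-\omega(1)}$, there are $o(N)$ such vertices. Each of the next $h$ steps then independently has a non-poor owner and an edge in $\cL$ with probability at least $\theta/2$. So
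\[
\Pr({\cal E})\le e^{-\theta h/16}+N^{-\omega(1)}\le N^{-K}/2 .
\]

Now let $\cF_m$ be generated by the multiset of the first $m$ pairs and the sequence of all later pairs. It determines $H_m$, and given $\cF_m$ the set $T$ is a uniform $h$-subset of the first $m$ edges. Suppose that the event in the claim holds. It suffices to show that $\Pr({\cal E}\mid\cF_m)\ge1/2$. Since $G$ is not flat, every $Y\in\cL$ has $w_{G'}(Y)<c\Phi(G)/d$.

Let $e$ be an edge of $G$ among the first $m$, with $p_G(e)\ge\theta/(100d)$. Condition on $e\in T$, and let $X$ be the fraction of perfect matchings of $G-e$ that avoid $T$. Any set of $y\le2N$ other edges avoids $T$ with probability $e^{-Ay/N}+o(1)$. Claim~\ref{cl:entropy} applies to $G-e$, so two independent uniform perfect matchings of $G-e$ share at most $7\zeta N$ edges on average. Using $e^{Ax}\le1+e^Ax$ on $[0,1]$, we get
\[
\E X=e^{-A}+o(1),\qquad\E(X^2)\le e^{-2A}(1+7\zeta e^A)+o(1).
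\]
By Chebyshev's inequality, $X\ge e^{-A}/2$ with probability at least $1-\theta/20$. In that case $w_{G'}(e)\ge c\Phi(G)/d$, and so $e\notin\cL$.

By Claim~\ref{cl:entropy}, at most $\theta m/20$ edges of $G$ have a smaller marginal. So the conditional expectation of the number of edges of $T$ in $\cL$ is at most $\theta h/10$. Markov's inequality completes the proof.
\end{proof}

\begin{claim}\label{cl:max}
There is a constant $C_1$ such that \whp, for every $m$ with $\log\Phi(H_m)\ge\Lambda(m)-\zeta N$, all marginals of $H_m$ are at most $C_1/d$.
\end{claim}

\begin{proof}
Write $H=H_m$, $w=w_H$ and $\theta'=2s\sqrt\theta$. Let $\cB$ be a family of transversals through a vertex $x$ that is determined by the edges of $H$ avoiding $x$. Condition on all owners and on all lists except that of $x$. If $\cB$ has density at most $\theta'$ among the transversals through $x$, then with probability at least $1-(4\theta')^{d_0/2}\ge1-N^{-K}$, at least half of the edges of $H$ owned by $x$ lie outside $\cB$. We use this for the following families.
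\begin{enumerate}[(a)]
\item For a transversal $Z\ni x$ and another vertex $x'$ in the part of $x$: those $e\ni x$ that meet $Z\setminus\{x\}$ or have $w_{H-Z}(e-x+x')<cw(Z)/d$.
\item The $\lfloor\theta'N^{s-1}\rfloor$ transversals through $x$ with the smallest values of $w$.
\end{enumerate}
There are $O(N^{2s+2})$ choices of $m,Z,x,x'$. So \whp\ none of these bad events occurs, none of the events in Claim~\ref{cl:flat} occurs, and every $H_m$ is typical.

Suppose that $\log w(Z)\ge\Lambda(m)-2\zeta N$, so that $H-Z$ is flat, and let $x\in Z$. For all but a $\sqrt\theta$-fraction of the choices of $x'$, family (a) has density at most $\sqrt\theta+o(1)\le\theta'$. For these $x'$,
\[
w(Z-x+x')=\sum_{e\in H:\ e\cap Z=\{x\}}w_{H-Z}(e-x+x')\ge c_1w(Z),\qquad\text{where }c_1=c_0c/2 .
\]
Start from a transversal $Z_0$ that maximizes $w$, and replace its $s$ vertices in turn. As $w(Z_0)\ge\Phi(H)/|H|$, the required lower bound on $w(Z)$ holds at each step. We obtain at least $((1-\sqrt\theta)(N-1))^s$ transversals $Z$ with $w(Z)\ge c_1^sw(Z_0)$. So for some $x$, all transversals through $x$ that violate this inequality lie in family (b). Therefore
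\[
\Phi(H)=\sum_{e\in H:\ x\in e}w(e)\ge\tfrac12c_0d\,c_1^s\,w(Z_0),
\]
as required.
\end{proof}

Now let $m$ decrease from $m_1$ to $m_0$. At the start, \whp\ every transversal has multiplicity $(1+o(1))N$. Hence $\log\Phi(H_{m_1})\ge\Lambda(m_1)-o(N)$.

Let $\xi_m$ be the marginal of $e_m$ in $H_m$ if $\Phi(H_m)>0$ and all marginals are at most $C_1N/m$. Otherwise let $\xi_m=0$. Given $\cF_m$, the edge $e_m$ is uniform among the first $m$ edges, so $\E(\xi_m\mid\cF_m)\le N/m$. Also $\sum_m(C_1N/m)^2=O(N/\log N)$. The $\cF_m$ increase as $m$ decreases, so Kolmogorov's inequality for martingales shows that \whp, for all $m$,
\[
\sum_{m<i\le m_1}(\xi_i+\xi_i^2)\le N\log(m_1/m)+o(N).
\]
The hypergraph $H_{i-1}$ is either $H_i$ or $H_i$ without the edge $e_i$. By Claim~\ref{cl:max}, as long as $\log\Phi(H_i)\ge\Lambda(i)-\zeta N$ we have $\log\Phi(H_{i-1})\ge\log\Phi(H_i)-\xi_i-\xi_i^2$. Downward induction gives $\log\Phi(H_m)\ge\Lambda(m)-o(N)$ for all $m\ge m_0$. In particular $\Phi(H_{m_0})>0$, which proves Lemma~\ref{lem:out}. \qed

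\section{Proof of Theorem~\ref{thm3}}

Run the argument of Section~\ref{sec:main} with $k=2$, $q=r=n-1$ and $t_0=n\log n$. Again \whp\ $0.99t_0<\tau<2n\log n$, now because a color is missing at time $0.99t_0$. A color in $B$ has $(0.98-o(1))\log n$ pure arrivals on average, and a vertex in $B$ has twice as many. So \whp\ $L$ contains no vertex.

Apart from these estimates, the assumption $k\ge3$ was used in two places. It provided vertices of degree one in $F$, which were needed only to keep $F\setminus P$ away from the vertices of $L$. It also ensured that no $k$-set arrives twice. So if a pair may carry several colors, the argument shows that \whp\ all $n$-vertex trees of maximum degree at most $\Delta$ have rainbow copies at time $\tau$.

We have $\tau\le(1+\e/4)n\log n$ \whp. At that time, each combination of a pair and a color has arrived independently with probability at most $p/r$. Hence $T$ \whp\ has a rainbow copy in the model where each combination is present independently with probability $p/r$.

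We pass to $G_{n,p,r}$ by the interpolation of McDiarmid \cite{McD}, which was applied to rainbow problems in \cite{FK,DEF}. Change the distribution of one pair at a time, conditioning on all other pairs. Either a rainbow $T$ exists without this pair, or there is a set $S$ of colors such that one exists exactly when the pair carries a color from $S$. The probability of this is $1-(1-p/r)^{|S|}$ before the change and $p|S|/r$ after it. So the probability of a rainbow $T$ never decreases, and the theorem follows. \qed

\end{document}
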